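\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}

\title{COMPOSITION LAW OF CARDINAL ORDERING PERMUTATIONS FOR ARBITRARY ORBITS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The composition law of cardinal ordering permutations is extended from supercycles to orbit segments of any length, periodic or not, of a renormalizable unimodal map. Under a regularity condition we prove a converse: a permutation that records two passages through the central box decomposes in exactly one way. This yields an exact composition law for the number $N_n$ of permutations (ordinal patterns) of length $n$ that the map realizes. As a consequence, $N_n$ is determined for all $n$ and all logistic maps up to and including the Feigenbaum point. At that point $\frac12 b(4n-6)<N_n\le b(4n-6)$, where $b$ counts partitions into powers of two. The laws are also given as algorithms.
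\end{abstract}

\section{Introduction}

Symbolic dynamics replaces an orbit of a unimodal map by a word in the letters R and L. Metropolis, Stein and Stein \cite{MSS} showed that the words of supercycles are universal. Derrida, Gervois and Pomeau \cite{DGP} found the product that builds a word of period $hs$ from words of periods $h$ and $s$.

A word does not display the relative position of two points with the same letter. San Mart\'in, Moscoso and Gonz\'alez G\'omez \cite{SMG} recorded these positions in the cardinal ordering permutation, and gave the law that produces $\sigma_{hs}$ from $\sigma_h$ and $\sigma_s$. The inverse problem is treated in \cite{SGMR}. For periodic orbits a more general theory exists: block structures and extensions \cite{MN,BM}, and the product of Brucks, Galeeva, Mumbr\'u, Rockmore and Tresser \cite{BGMRT}, which allows any number of turning points.

All these laws concern a periodic orbit taken over a whole period. However, any $n$ distinct consecutive points of any orbit have a cardinal ordering permutation. It is the ordinal pattern of Bandt and Pompe \cite{BP}, and the authors of \cite{SMG} expected their law to bear on such patterns. The number $N_n$ of patterns grows at the exponential rate given by the topological entropy \cite{BKP}, but its exact value is much harder to find. Elizalde and Liu \cite{EL}, who studied the logistic family, describe the determination of the patterns of a general map as wide open. Characterizations and enumerations are known for shifts and their variants \cite{AEK,Eli,Ar,EM}; see also \cite{AL} for tent maps, and \cite{Mak} for the single orbit coded by the period doubling word. We know of no earlier exact count along the period doubling cascade, nor of a law relating the count of a map to that of its renormalization.

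In the picture used in \cite{SMG}, an orbit goes round $h$ rooms and an inner permutation assigns the chairs. Our orbits may wander before they find the rooms, may enter through any room, and may stop in the middle of a round. Two questions arise.
\begin{enumerate}
\item Which permutations are obtained in this way?
\item How many are there?
\end{enumerate}
The rule that composes one orbit (Theorem \ref{comp}) is elementary. To answer the questions, two further problems must be solved.
\begin{itemize}
\item[i)] A permutation shows neither the rooms nor the critical point, so different orbits might produce the same one. We prove that after two passages through the central room the permutation determines the whole route (Proposition \ref{rigid} and Theorem \ref{decomp}).
\item[ii)] In an unfinished round, no room need contain both the first and the last inner point. Hence $N_n$ alone does not obey a closed law. We add a second count that closes it (Theorem \ref{count}).
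\end{itemize}
The resulting law gives $N_n$ exactly along the whole cascade (Theorems \ref{doubling} and \ref{cascade}). It also shows that $N_n$ varies by a term of order $\lambda^n$ inside a window on which the entropy is constantly $\log\lambda$ (Corollary \ref{window}).

Section 2 contains the definitions. Section 3 proves the laws, with examples, and Section 4 turns them into algorithms. The appendix checks the hypotheses for the logistic family, and conclusions close the paper.

\section{Definitions and notation}

A \emph{unimodal map} is a continuous map $f:[0,1]\to[0,1]$ with $f(0)=f(1)=0$, strictly increasing on $[0,C]$ and strictly decreasing on $[C,1]$. We also require each iterate to have finitely many fixed points. Maps of other intervals are rescaled by an increasing affine map. The symbol of a point is L or R according as it lies left or right of $C$. We write $L_\mu(x)=\mu x(1-x)$.

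\begin{defi}
A \emph{segment} is a list of distinct points $x_1,\dots,x_n$ with $x_{m+1}=f(x_m)$. Its \emph{pattern}, or visiting sequence, is
\[\sigma^{-1}(m)=1+\#\{l:x_l>x_m\},\qquad 1\le m\le n.\]
The inverse $\sigma$ is its \emph{cardinal ordering permutation}. The number of patterns of length $n$ is $N_n(f)$.
\end{defi}

For a supercycle of period $n$ and $x_1=f(C)$, these are the permutations $\sigma^{-1}(\cdot,n)$ and $\sigma(\cdot,n)$ of \cite{SMG}.

\begin{defi}
The \emph{split pattern} of a segment is the pair formed by the patterns of $x_1,\dots,x_{n-1}$ and of $x_2,\dots,x_n$. Two different patterns with the same split pattern are \emph{twins}. They differ only in the comparison of $x_1$ with $x_n$. Let $K_m(f)$ be the number of unordered pairs of twins of length $m+1$, and put
\[P_f(t)=\sum_{m\ge0}N_{m+1}(f)t^m,\qquad K_f(t)=\sum_{m\ge1}K_m(f)t^m.\]
\end{defi}

Thus there are $N_{m+1}-K_m$ split patterns of length $m+1$.

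\begin{defi}
An \emph{$h$-box structure}, $h\ge2$, consists of closed intervals $B_1,\dots,B_h$ with disjoint interiors such that:
\begin{itemize}
\item[i)] $C$ is interior to $B_h$, and $B_h=f^{-1}(B_1)$;
\item[ii)] $f$ maps $B_r$ homeomorphically onto $B_{r+1}$ for $1\le r<h$.
\end{itemize}
The \emph{base point} $\beta$ is the left endpoint of $B_1$. The \emph{inner map} is $g=f^h|_{B_1}$. The \emph{outer permutation} $\sigma_h$ is defined by letting $\sigma^{-1}(r,h)$ be the position of $B_r$ among the boxes, counted from the right.
\end{defi}

The box $B_1$ contains $f(C)$ and is the rightmost one. The map $g$ is unimodal, with a maximum at the point $C_g$ that $f^{h-1}$ sends to $C$, and $g(\beta)=\beta$. For $r<h$ let $I_r$ be the symbol of $B_r$, and put $e_r=1$ if $I_r=\mathrm L$ and $e_r=-1$ if $I_r=\mathrm R$. Then
\[\eps_1=1,\qquad \eps_r=e_1\cdots e_{r-1}\]
is the orientation of $f^{r-1}:B_1\to B_r$. The \emph{coordinate} of $x\in B_r$ is the point $y\in B_1$ with $f^{r-1}(y)=x$. The map $f$ preserves the coordinate on $B_r$ for $r<h$, and replaces $y$ by $g(y)$ on $B_h$.

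\begin{defi}
An \emph{entrance} of depth $k\ge0$ and target $i$ is a closed interval $E$ that $f^k$ maps homeomorphically onto $B_i$, and such that the interiors of $E,\dots,f^{k-1}(E)$ meet no box. The entrances of depth $0$ are the boxes.
\end{defi}

\begin{defi}
A box structure is \emph{regular} if
\begin{itemize}
\item[(R1)] every nondegenerate interval has an iterate that meets the interior of a box;
\item[(R2)] either $g(y)>y$ for all $y\in(\beta,C_g)$, or $h=2$ and $g(y)>y$ for some $y$.
\end{itemize}
\end{defi}

In the logistic family these conditions hold from the supercycle of any window to the end of that window, and at every step of the cascade (see the appendix).

\begin{rem}\label{two}
Let $h=2$ and assume (R1). The interval $[f(\beta),\beta]$ between the boxes is invariant, so it is a single point. Hence $\beta$ is the right endpoint of $B_2$. Also $f(x)>x$ for every $x>0$ left of $B_2$, since otherwise $[0,x]$ would be invariant.
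\end{rem}

\begin{defi}
A point, or a segment starting at it, is \emph{typical} if its orbit is infinite, avoids $C$ and meets a box. A typical segment is \emph{deep} if at least two of $x_1,\dots,x_{n-1}$ lie in $B_h$, and \emph{shallow} otherwise.
\end{defi}

Only countably many points have an orbit that is finite or contains $C$. They include the endpoints of the boxes and all their preimages. Every pattern is realized on an open set. So under (R1) every pattern is realized by a typical segment.

\section{Theorems}

We first describe the dynamics outside the boxes.

\begin{lem}\label{tree}
\begin{itemize}
\item[i)] Different entrances have disjoint interiors.
\item[ii)] The map $f$ sends the entrances left of $B_h$ bijectively onto the entrances left of $B_1$, preserving their order. It does the same with the entrances right of $B_h$, reversing their order.
\item[iii)] The ordered family of entrances, with the action of $f$, the depths and the targets, depends only on $\sigma_h$.
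\item[iv)] If the orbit of $x$ meets a box and avoids the endpoints of the boxes, then $x$ is interior to an entrance.
\end{itemize}
\end{lem}

\begin{proof}
i) An interior point of an entrance determines its depth, its target and the symbols along the way. These data determine the entrance.

ii) Each of the two intervals flanking $B_h$ is mapped homeomorphically onto $[0,\beta]$, and the image of an entrance other than $B_h$ is an entrance. Conversely, let $F\subset[0,\beta]$ be an entrance and let $F'$ be one of its two preimages. If the interior of $F'$ meets a box $B_r$, then $r<h$ and $F$ overlaps $B_{r+1}$. In that case $F=B_{r+1}$ and $F'=B_r$. Otherwise $F'$ is an entrance whose depth exceeds that of $F$ by one.

iii) Label an entrance by its symbols up to its arrival at $B_h$, followed by the letter C. By ii), two labels are compared by their first letters, with $\mathrm L<\mathrm C<\mathrm R$; a common first letter is deleted, and the order is reversed if it is R. Again by ii), the labels are generated from C by prefixing L or R to labels smaller than $I_1\cdots I_{h-1}\mathrm C$. This word is determined by $\sigma_h$, and its suffixes label the boxes.

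iv) Apply ii) backwards from the first point of the orbit that lies in a box.
\end{proof}

Let $x_1$ be as in Lemma \ref{tree} iv), in an entrance $E$ of depth $k$ and target $i$. Let $y_1$ be the coordinate of $x_{k+1}$, and put $y_{l+1}=g(y_l)$. For a segment of length $n>k$ write
\begin{equation}\label{qj}
n-k+i-1=qh+j,\qquad q\ge0,\quad 1\le j\le h.
\end{equation}
Let $W_r$ be the set of integers that starts at $1$ if $r\ge i$ and at $2$ if $r<i$, and that ends at $q+1$ if $r\le j$ and at $q$ if $r>j$. For $l\in W_r$ put
\[\rho_r(l)=1+\#\{l'\in W_r:y_{l'}>y_l\}.\]
Give the weight $|W_r|$ to $B_r$, and the weight $1$ to each of $E,\dots,f^{k-1}(E)$. If $n\le k$, only $E,\dots,f^{n-1}(E)$ are weighted, each by $1$. Let $w(F)$ be the total weight to the right of an entrance $F$.

\begin{thm}[Composition law]\label{comp}
For $m\le k$ we have $\sigma^{-1}(m)=w(f^{m-1}(E))+1$. For $m>k$ write $m-k+i-1=ph+r$ with $1\le r\le h$. Then
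\[
\sigma^{-1}(m)=
\begin{cases}
w(B_r)+\rho_r(p+1)&\text{if }\eps_r=1,\\
w(B_r)+|W_r|+1-\rho_r(p+1)&\text{if }\eps_r=-1.
\end{cases}
\]
\end{thm}

\begin{proof}
The points $x_m$ with $m\le k$ lie in entrances of different positive depths. For $m>k$, the point $x_m$ lies in $B_r$ and has coordinate $y_{p+1}$. Hence the points of the segment in $B_r$ have the coordinates $y_l$, $l\in W_r$, and the weight of each entrance is the number of points in it. Points in different entrances are ordered as the entrances are. Inside $B_r$ they are ordered as their coordinates if $\eps_r=1$, and oppositely if $\eps_r=-1$.
\end{proof}

\begin{rem}
For an $hs$-periodic supercycle take $k=0$, $i=1$ and $n=hs$. Then $W_r=\{1,\dots,s\}$ and $w(B_r)=(\sigma^{-1}(r,h)-1)s$, and we recover Theorem 1 of \cite{SMG}. Inverting gives, for $1\le l\le h$ and $1\le u\le s$,
\[\sigma((l-1)s+u,hs)=(\sigma(u',s)-1)h+\sigma(l,h),\]
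where $u'=u$ if $\eps_{\sigma(l,h)}=1$ and $u'=s+1-u$ otherwise. This is Theorem 2 of \cite{SMG}, with one correction: the arXiv version uses $\eps_l$ in place of $\eps_{\sigma(l,h)}$. For the outer word RLRC and $s=2$, that would give $\sigma(5,8)=8$, whereas $\sigma(5,8)=4$.
\end{rem}

Theorem \ref{comp} shows exactly how much of the inner orbit is visible. If $j\ge i$, then $W_i=\{1,\dots,q+1\}$. If $j<i$, then $W_1=\{2,\dots,q+1\}$ and $W_h=\{1,\dots,q\}$, and every $W_r$ is contained in one of these two sets. We therefore call \emph{inner datum} the pattern of $y_1,\dots,y_{q+1}$ when $j\ge i$, and its split pattern when $j<i$. For fixed $E$ and $n$, the pattern and the inner datum determine each other.

Exactly $q$ of the points $x_1,\dots,x_{n-1}$ lie in $B_h$. So a typical segment is deep if and only if $n>k$ and $q\ge2$.

We now show that $E$ too can be recovered. The next lemma is the unimodal form of the segmentation argument of \cite{Ar,EM}.

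\begin{lem}\label{symbols}
Let $x_1,\dots,x_n$ and $x'_1,\dots,x'_n$ be typical segments with the same split pattern. Let $x_{u+1}$ be the largest of $x_2,\dots,x_n$. Then $x_m$ and $x'_m$ have the same symbol for every $m\le n-1$ with $m\ne u$.
\end{lem}

\begin{proof}
If $x_m$ lay between $C$ and $x_u$, we would have $x_{m+1}>x_{u+1}$. Hence $x_m<C$ if and only if $x_m<x_u$. The same holds for the second segment, with the same $u$.
\end{proof}

\begin{prop}\label{rigid}
Let the box structure be regular. If two typical segments have the same split pattern and one of them is deep, then they start in the same entrance. In particular both are deep.
\end{prop}

\begin{proof}
Let $(x_m)$ be the deep segment, let $(x'_m)$ be the other, and take $u$ as in Lemma \ref{symbols}. Some $x_m$ with $m\ge2$ lies in $B_1$. Hence $x_{u+1}\in B_1$ and $x_u\in B_h$.

We claim that $x'_u\in B_h$. Suppose not. Then $x'_{u+1}<\beta$, so all of $x'_2,\dots,x'_n$ are less than $\beta$, and none of $x'_1,\dots,x'_{n-1}$ lies in $B_h$. We shall use the following observation.
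\begin{itemize}
\item[($*$)] Let $z<\beta$, and let $z,\dots,f^{h-2}(z)$ have the symbols $I_1,\dots,I_{h-1}$. Then $f^{h-1}$ is monotone on $[z,\beta]\cup B_1$. Consequently $f^{h-1}(z)$ lies outside $B_h$, on the same side of $C$ as $f^{h-1}(\beta)$.
\end{itemize}
Since $(x_m)$ is deep, one of the following two cases occurs.

\emph{Case 1: $u+h\le n-1$.} By Lemma \ref{symbols}, the point $z=x'_{u+1}$ satisfies the hypothesis of ($*$). If $h=2$, then $C<z<\beta$ and $z\notin B_2$, which contradicts Remark \ref{two}. If $h>2$, then $x'_{u+h}$ is on the side of $f^{h-1}(\beta)$, and by Lemma \ref{symbols} so is $x_{u+h}$. This means that $\beta<x_{u+1}<C_g$. By (R2),
\[x_{u+h+1}=g(x_{u+1})>x_{u+1},\]
which contradicts the choice of $u$.

\emph{Case 2: $u-h\ge1$ and $x_{u-h}\in B_h$.} Now $z=x'_{u-h+1}$ satisfies the hypothesis of ($*$), and
\[z<x'_{u+1}=f^h(z)<\beta.\]
Put $Z=[z,\beta]$. For $0\le l\le h-1$, the endpoints of $f^l(Z)$ are $x'_{u-h+1+l}$ and $f^l(\beta)$. They lie on the same side of $C$, and neither is interior to $B_h$. So $f^l(Z)$ misses the interior of $B_h$. It follows that $f^h$ is monotone on $Z$, and that $f^h(Z)=[f^h(z),\beta]\subset Z$. Therefore no iterate of $Z$ meets the interior of $B_h$, nor that of any other box. This contradicts (R1).

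The claim is proved, so $x_u$ and $x'_u$ lie in the same entrance. Let $m<u$, and suppose that $x_{m+1}$ and $x'_{m+1}$ lie in the same entrance $F$. If $F=B_1$, then $x_m,x'_m\in B_h$. Otherwise $x_m$ and $x'_m$ have the same symbol, so they lie in the same preimage of $F$. Descending to $m=1$ finishes the proof.
\end{proof}

Thus no pattern is realized both by a deep and by a shallow segment, and we may speak of deep and shallow patterns.

\begin{thm}[Decomposition law]\label{decomp}
Let the box structure be regular and fix $n$.
\begin{itemize}
\item[i)] The set of shallow patterns of length $n$ depends only on $\sigma_h$.
\item[ii)] Theorem \ref{comp} gives a bijection between the deep patterns of length $n$ and the pairs $(E,\pi)$ of the following kind. Here $E$ is an entrance with $q\ge2$ in (\ref{qj}), and $\pi$ is a pattern (if $j\ge i$) or a split pattern (if $j<i$) of $g$ of length $q+1$.
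\end{itemize}
\end{thm}

\begin{proof}
The map $x_1\mapsto y_1$ is a homeomorphism of $E$ onto $B_1$, and each inner datum occurs on an open set. So every entrance occurs together with every inner datum, in a typical segment.

For ii), the pair determines the pattern by Theorem \ref{comp}. The pattern determines $E$ by Proposition \ref{rigid}, and then it determines $\pi$.

For i), a shallow segment has $n\le k$ or $q\le1$. Its pattern depends only on the data in Lemma \ref{tree} iii), on the signs $\eps_r$, and possibly on the sign of $y_2-y_1$. The positive sign occurs by (R2). The negative sign occurs near the right endpoint of $B_1$.
\end{proof}

Given an invariant measure $\nu$, let $H_n(f,\nu)$ be the Shannon entropy of the distribution of patterns of length $n$. This is the permutation entropy of order $n$ \cite{BP}.

\begin{cor}
Let the box structure be regular. Let $\nu_g$ be a nonatomic $g$-invariant probability measure, and put $\nu=\frac1h\sum_{r=0}^{h-1}f^r_*\nu_g$. Then for all $q\ge2$,
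\[H_{qh+1}(f,\nu)=\log h+H_{q+1}(g,\nu_g).\]
\end{cor}

\begin{proof}
Almost every segment of length $qh+1$ is deep, with $k=0$ and $j=i$. By Theorem \ref{decomp}, its pattern is equivalent to the pair formed by $i$ and the inner pattern. These two are independent, and $i$ is uniformly distributed.
\end{proof}

To count patterns we need two series, in which $E$ runs over all entrances:
\[\gamma(t)=\sum_E t^{k(E)+h-i(E)},\qquad \eta(t)=\sum_E t^{k(E)}.\]
They are expressed through the kneading polynomial $D$ and a polynomial $G$ that records the cardinal ordering:
\[D(t)=\sum_{r=1}^h\eps_rt^{r-1},\qquad G(t)=\sum_{r=1}^h\eps_r\bigl(h+1-2\sigma^{-1}(r,h)\bigr)t^r.\]
The formula for $\gamma$ below is a form of the Milnor--Thurston identity \cite{MT}. We prove both formulas by their method.

\begin{lem}\label{series}
$\displaystyle \gamma(t)=\frac{1-t^h}{(1-t)D(t)}$ \ and \ $\displaystyle\eta(t)=h+\frac{G(t)}{D(t)}$.
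\end{lem}

\begin{proof}
Let $\omega(E)$ be the term of $E$ in either series, and let $M$ be the sum of the series. For $E\ne B_h$, the difference $\omega(E)-t\,\omega(f(E))$ equals $0$ if $E$ is not a box, and equals a constant $\delta$ if it is. Here $\delta=0$ for $\gamma$ and $\delta=1-t$ for $\eta$.

Put $u_r=\omega(B_r)$. Let $v_r$ be the sum of $\omega$ to the right of $B_r$ minus its sum to the left. The corresponding difference for the number of boxes is $a_r=2\sigma^{-1}(r,h)-h-1$.

For $r<h$, Lemma \ref{tree} ii) matches the entrances beyond $B_r$, as seen from $C$, with the entrances left of $B_{r+1}$. Summing $2\omega$ over them gives
\[M-u_r-e_rv_r=t(M-u_{r+1}-v_{r+1})+\delta(h-1-e_ra_r).\]
For $r=h$ the same equation holds with both signs $e_h=\pm1$, if the index $h+1$ is read as $1$. With $X=(1-t)M-\delta h$, these equations become
\[v_r=\delta a_r+e_r(X+tv_{r+1})\quad(r<h),\qquad v_h=\delta a_h,\qquad X+tv_1=u_h-tu_1-\delta.\]
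Multiply the equation for $v_r$ by $\eps_rt^r$ and add over $r=1,\dots,h$. The sum telescopes to $X+tv_1=XD-\delta G$. Hence
\[XD=u_h-tu_1-\delta+\delta G.\]
For $\gamma$ substitute $u_h=1$ and $u_1=t^{h-1}$. For $\eta$ substitute $u_h=u_1=1$.
\end{proof}

The simplest inner maps are counted by hand.

\begin{lem}\label{basic}
Let $g$ be a unimodal map with a fixed point $p\in(0,1)$ that attracts every point of $(0,1)$. Then $K_g(t)=t$ and $N_2(g)=2$. For $n\ge3$,
\[N_n(g)=3\ \text{ if }p<C,\qquad N_n(g)=2\ \text{ if }p=C,\qquad N_n(g)=2n-3\ \text{ if }p>C.\]
\end{lem}

\begin{proof}
There are no other periodic points in $(0,1]$. So $g(x)$ and $g^2(x)$ exceed $x$ on $(0,p)$, and are less than $x$ on $(p,1]$. Let $\hat p$ be the other preimage of $p$, with $\hat p=p$ if $p=C$.

Let $p\le C$. A segment starting in $(0,p)$ increases. One starting in $(p,\hat p)$ decreases. One starting in $(\hat p,1)$ begins with its largest point and then increases. The middle case is absent when $p=C$.

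Let $p>C$. A segment starting in $(0,p)$ increases until it enters $(\hat p,p)$, and then spirals inward around $p$. Its pattern is fixed by the time of its maximum, which takes each of the values $2,\dots,n$. A segment starting in $(p,1)$ begins with its largest point. This is clear if $x_2>\hat p$, and otherwise $g^2(C)>C>x_2$ gives $x_1>g(C)$. The rest is an arbitrary segment of the previous kind. The total is $(n-1)+(n-2)$.

In all cases $x_1$ is the largest or the smallest point. So there are no twins of length $n\ge3$.
\end{proof}

Put
\[U(t)=t^{1-h}\,\frac{1-t^h}{1-t}\,\gamma(t),\qquad V(t)=\frac{t^{1-h}\gamma(t)-\eta(t)}{1-t}.\]
By Lemma \ref{series}, these are explicit rational functions determined by $\sigma_h$.

\begin{thm}[Counting law]\label{count}
Let $f$ have a regular $h$-box structure with inner map $g$. Then
\begin{align}
P_f(t)&=S(t)+U(t)\bigl[P_g(t^h)-1-2t^h\bigr]-V(t)\bigl[K_g(t^h)-t^h\bigr],\label{lawP}\\
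K_f(t)&=T(t)+h\bigl[K_g(t^h)-t^h\bigr],\label{lawK}
\end{align}
where $S$ and $T$ count the shallow patterns and the pairs of shallow twins, and depend only on $\sigma_h$.

In particular, let $f_h$ have a regular structure with the same $\sigma_h$, and an inner map whose critical point is fixed and attracts all interior points. (For example, take the logistic map with supercycle $\sigma_h$.) Then
\begin{align}
P_f(t)&=P_{f_h}(t)+U(t)\Bigl[P_g(t^h)-\frac{1+t^h}{1-t^h}\Bigr]-V(t)\bigl[K_g(t^h)-t^h\bigr],\label{lawP2}\\
K_f(t)&=K_{f_h}(t)+h\bigl[K_g(t^h)-t^h\bigr].\notag
\end{align}
\end{thm}

\begin{proof}
By (\ref{qj}), $n-1=k-i+qh+j$. By Theorem \ref{decomp}, the deep patterns contribute to $P_f$ the series
\[\sum_E t^{k-i}\sum_{q\ge2}t^{qh}\Bigl(N_{q+1}(g)\sum_{j=1}^ht^j-K_q(g)\sum_{j=1}^{i-1}t^j\Bigr).\]
We have $\sum_Et^{k-i}=t^{-h}\gamma$ and $\sum_{j<i}t^j=(t-t^i)/(1-t)$. So the coefficients of the two sums over $q$ are $U$ and $-V$. Since $N_1(g)=K_1(g)=1$ and $N_2(g)=2$, this proves (\ref{lawP}).

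By Proposition \ref{rigid}, twins are both shallow, or both deep with the same entrance. In the second case $x_1$ and $x_n$ must lie in a common box, since otherwise their order is fixed by the entrance. So $k=0$, $j=i$ and $n-1=qh$. The only set $W_r$ that contains both $1$ and $q+1$ is then $W_i$. Thus the comparison of $y_1$ with $y_{q+1}$ appears only as that of $x_1$ with $x_n$. The two patterns are therefore twins exactly when the inner patterns are. There are $h$ choices of $i$, which gives (\ref{lawK}).

Finally, apply (\ref{lawP}) and (\ref{lawK}) to $f_h$ and subtract. By Lemma \ref{basic}, the inner series of $f_h$ are $(1+t)/(1-t)$ and $t$.
\end{proof}

\begin{cor}\label{window}
Let $f$ and $f_h$ be as in Theorem \ref{count}. Suppose that $D$ has a unique zero of smallest modulus, and that this zero is simple and equal to $1/\lambda$, with $\lambda>2^{1/h}$. Then
\[N_n(f)-N_n(f_h)=\kappa\lambda^n+o(\lambda^n),\qquad \kappa=-\frac{Q(1/\lambda)}{D'(1/\lambda)},\]
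where $Q=D\cdot(P_f-P_{f_h})$ is given by (\ref{lawP2}). If $g(C_g)>C_g$, then $\kappa>0$.
\end{cor}

\begin{proof}
By \cite{BKP}, $\frac1n\log N_n(g)$ tends to the topological entropy of $g$, which is at most $\log2$. Also $K_q\le N_{q+1}$. Hence $Q$ is analytic for $|t|<2^{-1/h}$, and the asymptotic formula follows from the pole at $1/\lambda$.

The hypothesis on $D$ excludes $h=2$, so $g(y)>y$ on $(\beta,C_g)$. Points near the two ends of $B_1$ then give two patterns of each length at least $3$, with different split patterns. So no term of the deep count for $f$ is smaller than the corresponding term for $f_h$. If $g(C_g)>C_g$, points near $C_g$ give a third pattern of length $3$, with $y_1<y_2>y_3$. The terms with $q=2$ and $j=h$ now show that $N_n(f)-N_n(f_h)$ is at least the coefficient of $t^{n-1-2h}$ in $\gamma$. By Lemma \ref{series}, that coefficient is asymptotic to a positive multiple of $\lambda^n$.
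\end{proof}

\begin{ex}
In the period three window the outer word is RLC. Then $D=1-t-t^2$ and $G=2t+2t^2$, so
\[U=\frac{(1+t+t^2)^2}{t^2(1-t-t^2)},\qquad V=\frac{1+t-2t^2+t^3+t^4}{t^2(1-t)(1-t-t^2)}.\]
The topological entropy is $\log\lambda$ throughout the window, with $\lambda=(1+\sqrt5)/2$. Putting $z=\lambda^{-3}$, we find
\[\kappa=\frac{2\lambda^2}{\sqrt5}\Bigl(2P_g(z)-2\,\frac{1+z}{1-z}-\lambda\bigl(K_g(z)-z\bigr)\Bigr).\]
\end{ex}

For period doubling the shallow terms can be found as well, and the law becomes fully explicit.

\begin{thm}\label{doubling}
If $f$ has a regular $2$-box structure with inner map $g$, then
\begin{align*}
t(1-t)P_f(t)&=(1+t)^2P_g(t^2)-(1+t^2)\bigl(K_g(t^2)+1+t\bigr),\\
K_f(t)&=t+2K_g(t^2).
\end{align*}
In particular $N_1(f),N_2(f),N_3(f)$ are $1,2,5$, and for $m\ge2$,
\begin{equation}\label{rec}
\begin{split}
N_{2m}(f)&=N_{2m-1}(f)+N_{m+1}(g)+N_m(g)-K_m(g)-K_{m-1}(g),\\
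N_{2m+1}(f)&=N_{2m}(f)+2N_{m+1}(g).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Here $D=1-t$ and $G=t+t^2$, so
\[U=\frac{(1+t)^2}{t(1-t)},\qquad V=\frac{1+t^2}{t(1-t)}.\]
We list the shallow patterns for $n\ge3$, using Remark \ref{two}.
\begin{itemize}
\item[a)] \emph{$x_1<\beta$.} The orbit increases until it enters $B_2$, and a shallow segment does so at a time at least $n-2$. If that time exceeds $n-2$, the segment is increasing. If it equals $n-2$, then $x_1<\dots<x_{n-1}$, and $x_n$ is immediately below or immediately above $x_{n-2}$. This gives three patterns.
\item[b)] \emph{$x_1$ is right of $B_1$.} Then $x_1$ is the largest point, and the rest is as in a), with $x_2$ left of $B_2$. This gives one pattern for $n\le4$ and three for $n\ge5$.
\item[c)] \emph{$x_1\in B_1$.} The segment is shallow only for $n\le4$. For $n=3$ the only new pattern is $x_2<x_1<x_3$. For $n=4$ there are two, namely $x_4<x_2<x_1<x_3$ and $x_2<x_4<x_3<x_1$.
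\end{itemize}
So the numbers of shallow patterns for $n=1,2,\dots$ are $1,2,5,6,6,\dots$. The list contains two pairs of twins for $n=3$ and none for $n=4$. It contains none for $n\ge5$, because $x_1$ is then always extreme. There is one pair for $n=2$. Hence
\[S=\frac{1+t+3t^2+t^3}{1-t},\qquad T=t+2t^2.\]
Substituting in (\ref{lawP}) and (\ref{lawK}) gives the two equations. Comparing coefficients gives (\ref{rec}).
\end{proof}

In the cascade of $L_\mu$, let $\mu_k$ be the parameter at which period $2^k$ is born, and $\mu_k^*$ the parameter of its supercycle. Thus
\[1=\mu_0<\mu_0^*=2<\mu_1=3<\mu_1^*<\cdots,\]
and the limit $\mu_\infty$ is the Feigenbaum point. Let $b(n)$ be the number of partitions of $n$ into powers of two.

\begin{thm}\label{cascade}
\begin{itemize}
\item[i)] For $1<\mu<\mu_\infty$, all the numbers $N_n(L_\mu)$ are given by Lemma \ref{basic} and finitely many applications of Theorem \ref{doubling}. For $k\ge1$ and $\mu^*_{k-1}<\mu\le\mu^*_k$,
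\[
N_n(L_\mu)\sim\alpha\,2^{k(3-k)/2}\,\frac{n^k}{k!},\qquad
\alpha=\begin{cases}
1&\text{if }\mu\le\mu_k,\\
3&\text{if }\mu_k<\mu<\mu_k^*,\\
2&\text{if }\mu=\mu_k^*.
\end{cases}
\]
\item[ii)] At $\mu_\infty$, we have $K_m=m$ if $m$ is a power of two (including $1$), and $K_m=0$ otherwise. The numbers $N_n$ satisfy (\ref{rec}) with $f=g$, and for all $n\ge2$,
\[\tfrac12\,b(4n-6)<N_n\le b(4n-6).\]
In particular $\log N_n\sim(\log n)^2/(2\log2)$.
\end{itemize}
\end{thm}

\begin{proof}
i) Let $\mu_k<\mu\le\mu_{k+1}$. By the appendix, $k$ successive regular $2$-box structures lead from $L_\mu$ to a map covered by Lemma \ref{basic}. All the series $K$ involved are polynomials.

Suppose that $N_n(g)\sim An^d$. By (\ref{rec}), $N_n(f)-N_{n-1}(f)\sim2A(n/2)^d$, and so
\[N_n(f)\sim \frac{2^{1-d}A}{d+1}\,n^{d+1}.\]
The starting values given by Lemma \ref{basic} are $3$, $2$ and $2n$. The last of these is what this rule produces from the constant $1$. The formula now follows from $\prod_{d=0}^{k-1}2^{1-d}=2^{k(3-k)/2}$.

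ii) At $\mu_\infty$, Theorem \ref{doubling} applies to the map and to all its successive inner maps. By induction on the index, they all have the same numbers $K_m$ and the same numbers $N_n$. The equation $K(t)=t+2K(t^2)$ gives $K_m$.

For a sequence $v$, put $(\Lambda v)_m=2\sum_{0\le l<m/2}v_l$ if $m$ is odd. If $m$ is even, add $v_{m/2}$ to this sum. Let
\[c_m=b(2m),\qquad d_m=N_{m+2}-N_{m+1}.\]
From $b(2m+1)=b(2m)$ and $b(2m)=b(2m-2)+b(m)$ we get $c_0=1$ and $c_m=(\Lambda c)_m$. From (\ref{rec}) we get $d_0=1$, $d_1=3$ and
\[d_m=(\Lambda d)_m+2-\theta_m\qquad(m\ge2),\]
where $\theta_m=0$ for odd $m$ and $\theta_{2l}=K_l+K_{l+1}$.

The sequence $v=2c-d$ has $v_0=v_1=1$. If all earlier terms are at least $1$, then for $m\ge2$,
\[v_m=(\Lambda v)_m-2+\theta_m\ge(m+1)-2\ge1.\]
Hence $d_m\le2c_m-1$ for all $m$.

The sequence $z=d-c$ begins $0,1,0$. We show by induction that $z_m\ge1$ for $m\ge3$. For odd $m$ this is immediate. For $m=2l$ with $l\ge2$,
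\[(\Lambda z)_m\ge z_1+(z_0+\dots+z_l)\ge l.\]
At most one of $l$ and $l+1$ is a power of two, so $\theta_m\le l+1$. Thus $z_m\ge1$, and $d_m\ge c_m$ for all $m$.

Finally, $N_n=1+\sum_{m=0}^{n-2}d_m$ and $\sum_{m=0}^{n-2}c_m=\frac12c_{2n-3}=\frac12b(4n-6)$. This proves both bounds. The last assertion follows from Mahler's theorem that $\log b(n)\sim(\log n)^2/(2\log2)$; see \cite{Mah,dB}.
\end{proof}

\section{Algorithms}

\subsection{Algorithm to obtain the visiting sequence of a segment}

\begin{enumerate}
\item Order the boxes and the intervals $E,\dots,f^{k-1}(E)$ from right to left, comparing their labels as in Lemma \ref{tree}.
\item Find $q$ and $j$ from (\ref{qj}), and write down the sets $W_r$.
\item In $B_r$, list the points by decreasing coordinate. Reverse the list if $\eps_r=-1$.
\item Join the lists in the order of step 1. The successive times form $\sigma$, and its inverse is the visiting sequence.
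\end{enumerate}

\begin{ex}
Take the outer word RLC, and let $E$ be the preimage of $B_3$ on the right of $C$. Then $k=1$ and $i=3$. Let $n=10$ and $y_1>y_4>y_3>y_2$.
\begin{enumerate}
\item The order is $B_1,E,B_3,B_2$.
\item We have $q=3$ and $j=2$. So $W_1=W_2=\{2,3,4\}$ and $W_3=\{1,2,3\}$.
\item The lists are $x_9,x_6,x_3$ in $B_1$; \ $x_5,x_8,x_2$ in $B_3$; \ and $x_4,x_7,x_{10}$ in $B_2$.
\item Hence $\sigma=(9,6,3,1,5,8,2,4,7,10)$ and $\sigma^{-1}=(4,7,3,8,5,2,9,6,1,10)$.
\end{enumerate}
\end{ex}

\subsection{Algorithm to obtain $N_n$ along the cascade}

\begin{enumerate}
\item For $\mu_k<\mu\le\mu_{k+1}$, start from the row $N_n$ of Lemma \ref{basic} that corresponds to $\mu<\mu_k^*$, $\mu=\mu_k^*$ or $\mu>\mu_k^*$. Put $K(t)=t$.
\item Form a new row that begins $1,2,5$ and continues by (\ref{rec}). Then replace $K(t)$ by $t+2K(t^2)$.
\item Perform step 2 a total of $k$ times. At $\mu_\infty$, use instead a single row that refers to itself.
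\end{enumerate}

\begin{ex}
The recurrences give the following values.
\[
\begin{array}{c|cccccccccc}
n&1&2&3&4&5&6&7&8&9&10\\\hline
\mu_0^*&1&2&2&2&2&2&2&2&2&2\\
\mu_1^*&1&2&5&8&12&16&20&24&28&32\\
\mu_2^*&1&2&5&9&19&30&46&66&90&118\\
\mu_\infty&1&2&5&9&19&31&49&73&111&157
\end{array}
\]
At $\mu_1^*$ we have $N_n=4n-8$ for $n\ge4$. At $\mu_2^*$ we have $N_n=2n^2-10n+18$ for $n\ge6$.
\end{ex}

\section{Appendix}

\subsection{Regular box structures in the logistic family}

Let $\mathcal S$ be the class of analytic unimodal maps with negative Schwarzian derivative, $f'\ne0$ away from $C$, $f''(C)<0$ and $f'(0)>1$. It contains $L_\mu$ for $1<\mu\le4$. We use three classical facts about $f\in\mathcal S$; see also \cite{MS}.
\begin{itemize}
\item[(a)] The function $|f'|$ has no positive interior local minimum \cite{Si}.
\item[(b)] Every nonrepelling cycle attracts $C$ \cite{Si}.
\item[(c)] Every nondegenerate interval on which all iterates are monotone contains a point attracted to a nonrepelling cycle \cite{Gu}.
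\end{itemize}

\begin{prop}\label{reg}
Let $f\in\mathcal S$ have an $h$-box structure with repelling base point. Then $g\in\mathcal S$. The structure is regular if $h=2$ or $g(C_g)\ge C_g$.
\end{prop}

\begin{proof}
The map $g$ is a diffeomorphism followed by $f$. Negative Schwarzian derivative is preserved by composition, and $g'(\beta)>1$. So $g\in\mathcal S$.

Suppose that no iterate of an interval $Z$ meets the interior of a box. Then all iterates are monotone on $Z$. By (c), some point of $Z$ is attracted to a nonrepelling cycle. By (b), this cycle lies in the union of the boxes. It contains no endpoint of a box, because endpoints are mapped to the repelling point $\beta$. So an iterate of $Z$ does meet the interior of a box. This contradiction proves (R1).

For $h=2$, condition (R2) follows from $g'(\beta)>1$. Now let $g(C_g)\ge C_g$, and suppose that $g(y)\le y$ for some $y\in(\beta,C_g)$. The mean value theorem gives $\beta<\xi_1<y<\xi_2<C_g$ with $g'(\xi_1)\le1\le g'(\xi_2)$. Since $g'(\beta)>1$, the function $g'$ has a positive local minimum in $(\beta,\xi_2)$. This contradicts (a).
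\end{proof}

The existence of the boxes is the standard description of windows and of the cascade \cite{CE,MS}, which we recall.
\begin{itemize}
\item[-] From a supercycle of period $h\ge2$ to the end of its window, $L_\mu$ has an $h$-box structure with repelling base point and $g(C_g)\ge C_g$. Its outer permutation is that of the supercycle. At the supercycle $g(C_g)=C_g$, and then (R2) shows that $C_g$ attracts all interior points of $B_1$.
\item[-] For $\mu_k<\mu\le\mu_{k+1}$ there are $k$ successive $2$-box structures with repelling base points. The last inner map has a fixed point that attracts all interior points. It lies left of, at, or right of the critical point according as $\mu<\mu_k^*$, $\mu=\mu_k^*$ or $\mu>\mu_k^*$.
\item[-] At $\mu_\infty$ there are infinitely many successive $2$-box structures with repelling base points.
\end{itemize}
By Proposition \ref{reg}, all these structures are regular.

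\section{Conclusions}

The law of \cite{SMG} composes one permutation with another. The laws proved here compose the whole set of permutations of one map with that of another, and they count the result. There are three consequences.
\begin{itemize}
\item[(i)] Every deep pattern has a unique entrance and a unique inner datum. The same decomposition gives an exact law for permutation entropy.
\item[(ii)] The pair $(P,K)$ obeys a closed affine law under renormalization, with coefficients read from $\sigma_h$. The law can be iterated through nested windows, and it detects changes that the topological entropy does not.
\item[(iii)] The number of patterns of $L_\mu$ is determined for all lengths and all $1<\mu\le\mu_\infty$. It is not monotone in $\mu$, since the constant $\alpha$ drops from $3$ to $2$ at each supercycle of the cascade. The passage from polynomial to superpolynomial growth at $\mu_\infty$ parallels the one known for polynomial entropy \cite{RRS}.
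\end{itemize}

Two limits should be stated. As in every composition law, the factors are inputs: we have not counted the patterns of nonrenormalizable maps such as $L_4$, nor found $S$ in closed form for $h\ge3$. Also, in a primary window of period $h\ge3$, condition (R2) fails between the tangent bifurcation and the supercycle, so Theorem \ref{count} does not cover that initial piece.

\end{document}
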